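\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Od}{\mathcal{O}^{\dagger}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Drig}{D_{\mathrm{rig}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[A short proof of local constancy]{A short proof of local constancy for certain mod $p$ Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ganguli and Kumar on the local constancy, in the weight, of the mod $p$ reduction of the crystalline representations $V_{k,a_p}$. We write down a Frobenius matrix over the Robba ring, control its dependence on the weight by a congruence of Kummer type, and make it integral by one explicit change of basis and a fixed point argument. The local Langlands correspondence is not used. The proof also covers the four families of weights excluded by Ganguli and Kumar, and roughly halves their exponent.
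\end{abstract}
\maketitle

\section{Introduction}

Let $p\geq 5$ be a prime and let $v$ be the valuation of $\bar\Q_p$ with $v(p)=1$. To an integer $k\geq 2$ and an element $a_p\in\bar\Q_p^*$ of slope $\nu:=v(a_p)>0$ one attaches a two-dimensional crystalline representation $V_{k,a_p}$ of $G_{\Q_p}$, with Hodge--Tate weights $(0,k-1)$. Up to twist, these representations describe the behaviour at $p$ of non-ordinary eigenforms of finite slope and level prime to $p$. The semisimplified reduction $\bar V_{k,a_p}$ has been computed in several ranges, among them small weights \cite{Br03}, slopes below $1$ \cite{BG09}, and slopes that are large compared with the weight \cite{BLZ,BL}.

Berger \cite{B12} showed that if $k$ is large enough relative to $\nu$, then there is an $m\geq1$ with $\bar V_{k',a_p}\cong\bar V_{k,a_p}$ for all $k'\in k+p^{m-1}(p-1)\Z^{\geq0}$. Write $m(k,a_p)$ for the least such $m$, whenever there is one. Berger's argument does not bound it. Bhattacharya \cite{Bh} obtained a bound for certain small weights, which was extended as follows.

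\begin{thm}[Ganguli--Kumar \cite{GK}]\label{GK}
Let $p\geq7$ and $k=b+c(p-1)+2$, where $2\leq b\leq p$ and $0\leq c\leq p-2$. Put $\epsilon=0$ if $b\geq 2c-1$, $\epsilon=1$ if $2c-2-p\leq b\leq 2c-2$, and $\epsilon=2$ otherwise. Suppose that
\[
k>2\nu+2,\qquad c<\nu<\min\{\tfrac p2+c-\epsilon,\ p-1\},
\]
that $b\notin\{2c+1,\,2c-1,\,2c-p,\,2c-2-p\}$, and that $(b,c)\neq(p,0)$. Then $\bar V_{k',a_p}\cong\ind(\omega_2^{k-1})$ whenever $k'\in k+p^t(p-1)\Z^{\geq0}$ with $t\geq\lceil2\nu\rceil+\epsilon$. In particular $m(k,a_p)$ exists and is at most $\lceil2\nu\rceil+\epsilon+1$.
\end{thm}

We deduce this from a stronger statement, in which no weights are excluded.

\begin{thm}\label{main}
Let $p\geq5$, $k\geq 2$ and $e=\lfloor (k-2)/p\rfloor$. Suppose that
\[
e<\nu<\min\{\tfrac{k-2}{2},\ p-1\},
\]
and let $t>\nu+\min\{e,1\}$ be an integer. Then $\bar V_{k',a_p}\cong\ind(\omega_2^{k-1})$ for every $k'\in k+p^t(p-1)\Z^{\geq0}$.
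\end{thm}

The proofs in \cite{Bh} and \cite{GK} go through the local Langlands correspondence for $\GL_2(\Q_p)$. They eliminate Jordan--H\"older factors by Hecke operator computations and by inverting matrices of binomial coefficients, with many cases. We stay on the Galois side. The $(\varphi,\Gamma)$-module of $V^*_{k',a_p}$ has a triangular Frobenius matrix, whose off-diagonal entry is essentially the polar part of $\log(1+X)^{1-k'}$ (Proposition \ref{triangular}). The coefficients of this polar part satisfy Kummer congruences in $k'$ (\S\ref{cong}). An explicit change of basis brings the matrix close to an antidiagonal one, and a contraction argument (Lemma \ref{approx}) makes it integral, and antidiagonal modulo the maximal ideal. The reduction is then read off. The only outside inputs are the general facts on $(\varphi,\Gamma)$-modules recalled in \S\ref{back}. In particular, we use neither \cite{B12} nor any previously computed reduction.

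Several ideas come from earlier work. The triangular form is Colmez's triangulation \cite{Col}. Its variation with the weight underlies \cite{B12}, and is studied with explicit extension classes by Chitrao, Ghate and Yasuda \cite{CGY}. Making a Frobenius matrix integral by truncating a power series and then correcting it by successive approximation is the method of Berger, Li and Zhu \cite{BLZ} for Wach modules, and of Bergdall and Levin \cite{BL} for Kisin modules. Here we allow poles at $X=0$, which lets us treat arbitrarily large weights $k'$. Lemma \ref{approx} is a variant of Kedlaya's matrix approximation argument \cite[\S6.1]{Ked}.

The closest recent work we know of is that of Bhattacharya, Ghate and Vangala \cite{BGV}, who compute $\bar V_{k',a_p}$ in many cases of non-integral slope below $p-1$, again by eliminating Jordan--H\"older factors. Where their results apply they generally allow a smaller $t$ than ours. They do not treat integral slopes, and so do not contain Theorem \ref{GK}.

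\section{Background}\label{back}

\subsection{The representations}
Let $E/\Q_p$ be a sufficiently large finite extension, with ring of integers $\mathcal O_E$, uniformizer $\varpi$ and residue field $\F$. By definition, $D_{\mathrm{cris}}(V_{k,a_p}^*)$ is a two-dimensional $E$-vector space on which $\varphi$ has characteristic polynomial $x^2-a_px+p^{k-1}$. Its filtration has jumps $0$ and $k-1$, and the line $\Fil^{k-1}$ is not $\varphi$-stable. The determinant of $V_{k,a_p}$ is $\chi^{k-1}$, where $\chi$ is the cyclotomic character.

Let $\omega$ be the reduction of $\chi$ and $\omega_2$ a fundamental character of level $2$. For $h\in\Z$, let $\ind(\omega_2^h)$ be the unique $\bar\F_p$-representation of $G_{\Q_p}$ that has determinant $\omega^h$ and is induced from a character of $G_{\Q_{p^2}}$ equal to $\omega_2^h$ on inertia. It is semisimple, and it is irreducible exactly when $(p+1)\nmid h$.

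\subsection{The Robba ring}
Let $\R$ be the Robba ring over $E$ in the variable $X$, with $\varphi(X)=(1+X)^p-1$ and the usual action of $\Gamma=\mathrm{Gal}(\Q_p(\mu_{p^\infty})/\Q_p)$. Let $\R^+\subset\R$ be the ring of power series converging on the open unit disc, and $\Od\subset\R$ the ring of series with coefficients in $\mathcal O_E$. Put $\ell=\log(1+X)$, so that $\varphi(\ell)=p\ell$. Let $\Delta$ be the torsion subgroup of $\Gamma$.

By Lubin--Tate theory \cite{LT} there is a coordinate $T\in X+X^2\Z_p[[X]]$ with $\varphi(T)=pT+T^p$ and $\delta(T)=\chi(\delta)T$ for $\delta\in\Delta$. We set
\[
u=T^{p-1},\qquad q=\varphi(T)/T=p+u,\qquad\text{so that}\quad\varphi(u)=uq^{p-1}.
\]
The series fixed by $\Delta$ are the series in $u$. In particular $\ell/T\in1+u\Q_p[[u]]$.

For $0<\sigma<1$, let $\mathcal B_\sigma$ be the ring of series $\sum_{i\in\Z}a_iu^i$ over $E$ with $v(a_i)+i\sigma\to\infty$ as $|i|\to\infty$. It is complete for the valuation $v_\sigma(\sum a_iu^i)=\min_i(v(a_i)+i\sigma)$. For a matrix, $v_\sigma$ is the minimum over the entries. The element $q=u(1+p/u)$ is invertible in $\Od$ and on the annulus $0<v(u)\leq\sigma$, and
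\[
v_\sigma(q)=\sigma,\qquad v_\sigma(\varphi(u))=p\sigma .
\]

The matrix $M$ of $\varphi$ in a basis $(y_1,y_2)$ is defined by $(\varphi y_1,\varphi y_2)=(y_1,y_2)M$. A change of basis $U$ replaces $M$ by $U^{-1}M\varphi(U)$.

\subsection{Two facts on $(\varphi,\Gamma)$-modules}
Let $V$ be a two-dimensional $E$-representation of $G_{\Q_p}$, and $\Drig(V^*)$ the $(\varphi,\Gamma)$-module over $\R$ of its dual. For $m\geq0$ put $E_m=E\otimes_{\Q_p}\Q_p(\mu_{p^m})$. Let $\iota_m$ be the substitution $X\mapsto\zeta_{p^m}\exp(\ell/p^m)-1$, with values in $E_m((\ell))$, for a compatible system of primitive roots of unity $\zeta_{p^m}$. It is defined on $\R^+[1/\ell]$ for all $m\geq0$, and on a given element of $\R[1/\ell]$ for $m\gg0$. Such an element lies in $\R$ exactly when its image lies in $E_m[[\ell]]$ for all $m\gg0$. We have $\iota_m\circ\varphi=\iota_{m-1}$.

\begin{thm}[{Berger \cite[\S II and Th\'eor\`eme C]{B08}}]\label{Berger}
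Let $V$ be crystalline and $D=D_{\mathrm{cris}}(V^*)$. Let $\Gamma$ act trivially on $D$, and let $\iota_m$ act on $D$ as $\varphi^{-m}$. Then
\[
\Drig(V^*)=\{y\in\R[1/\ell]\otimes_ED\ :\ \iota_m(y)\in\Fil^0(E_m((\ell))\otimes_ED)\ \text{ for all }m\gg0\},
\]
where $E_m((\ell))$ has the $\ell$-adic filtration.
\end{thm}

Let $L=\Q_p(\mu_{p^\infty})^\Delta$. Its field of norms is $\F_p((u))\subset\mathbb C_p^\flat$, and $u$ has valuation $p$ in $\mathbb C_p^\flat$.

\begin{thm}[Fontaine, Cherbonnier--Colmez, Kedlaya]\label{lattice}
Suppose that $\Drig(V^*)$ has a basis fixed by $\Delta$ in which $\varphi$ has matrix $Q\in\GL_2(\Od)$. Then $V$ has a $G_L$-stable lattice whose reduction is the $\F[G_L]$-module
\[
\{(x_1,x_2)\in(\F\otimes_{\F_p}\mathbb C_p^\flat)^2\ :\ (\varphi x_1,\varphi x_2)=(x_1,x_2)\bar Q\}.
\]
Here $\bar Q=Q\bmod\varpi$, and $\varphi$ is $\F$-linear and is the $p$-th power map on $\mathbb C_p^\flat$.
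\end{thm}

Indeed, by \cite{CC}, both $\Drig(V^*)$ and Fontaine's module $D(V^*)$ are base changes of an \'etale module $D^\dagger(V^*)$ over $\Od[1/p]$. Base change to $\R$ is fully faithful on \'etale $\varphi$-modules \cite[Theorem 6.3.3]{Ked}, so the given basis spans $D^\dagger(V^*)$. It therefore spans an \'etale lattice in $D(V^*)^\Delta$, which is the $\varphi$-module of $V^*|_{G_L}$. The statement is now the contravariant form of Fontaine's equivalence \cite[\S A.1]{Fon}.

\subsection{An approximation lemma}

\begin{lemma}\label{approx}
Let $0<\sigma<1$ and let $A,P\in\GL_2(E[u,u^{-1},q^{-1}])$ satisfy
\[
v_\sigma(A-1)>0,\qquad v_\sigma(P)+v_\sigma(P^{-1})+(p-1)\sigma>0 .
\]
Then there are $C\in\GL_2(\R^+)$ fixed by $\Delta$ and $B\in1+\varpi\mathrm M_2(\Od)$ with $C^{-1}AP\varphi(C)=BP$.
\end{lemma}

\begin{proof}
Let $\kappa>0$ be the smaller of the two left hand sides. For $W\in\mathrm M_2(\mathcal B_\sigma)$ write $W=W^++W^-$, where $W^+$ collects the terms $u^i$ with $i\geq1$. Since $v_\sigma(\varphi(W^+))\geq v_\sigma(W)+(p-1)\sigma$, we have $v_\sigma(P\varphi(W^+)P^{-1})\geq v_\sigma(W)+\kappa$. Hence
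\[
W\longmapsto(A-1)+AP\varphi(W^+)P^{-1}-W^+W^-
\]
maps the ball $v_\sigma(W)\geq\kappa$ to itself and raises the valuation of differences by at least $\kappa$. Let $W$ be its fixed point, and put $C=1+W^+$ and $B=1+W^-$. The fixed point equation says that $CB=AP\varphi(C)P^{-1}$.

For $i\geq0$ the coefficient of $u^{-i}$ in $W^-$ has valuation at least $\kappa+i\sigma$. So $B\in1+\varpi\mathrm M_2(\Od)$, and $B^{\pm1}$ converge on $0<v(u)\leq\sigma$. The matrices $C^{\pm1}$ are power series in $u$ converging on $v(u)\geq\sigma$. Suppose they converge on $v(u)\geq\tau$, where $\tau\leq\sigma$. Then $\varphi(C^{\pm1})$ converge on $v(u)\geq\tau/p$, and the identities
\[
C=AP\varphi(C)P^{-1}B^{-1},\qquad C^{-1}=BP\varphi(C^{-1})P^{-1}A^{-1}
\]
show that $C^{\pm1}$ converge on $\tau/p\leq v(u)\leq\sigma$, hence on $v(u)\geq\tau/p$. By induction $C\in\GL_2(\R^+)$.
\end{proof}

\subsection{Notations and Conventions}\label{notation}
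In \S\S\ref{cong}--\ref{elim} we assume the hypotheses of Theorem \ref{main}, and we put
\[
s=k-2,\qquad h=k-1,\qquad r=k'-2,\qquad\mu=\min\{e,1\}.
\]
Thus $r=s+(p-1)N$ with $N\geq0$ and $p^t\mid N$, and
\begin{equation}\label{hyp}
e<\nu<p-1,\qquad2\nu<s,\qquad t-\mu>\nu .
\end{equation}
In particular $e\leq p-2$ and $1\leq s<p^2$, so $e=v(s!)$. As $2\nu<r+1$, the polynomial $x^2-a_px+p^{r+1}$ has roots $\alpha,\beta\in E$ with $v(\alpha)=\nu<v(\beta)$.

\section{Some Congruences}\label{cong}

Define $c_{r,j}\in\Q_p$ for $j\geq0$ by
\[
r!\,\ell^{-r-1}\equiv\sum_{j\geq0}c_{r,j}T^{-j-1}\pmod{\Q_p[[T]]},
\]
and define $c_{s,j}$ in the same way. Note that $c_{r,r}=r!$ and that $c_{r,j}=0$ for $j>r$.

\begin{lemma}\label{kummer}
For all $j\geq0$ we have $c_{s,j}\in j!\,\Z_p$ and
\[
c_{r,j}-c_{s,j}\in p^{t-\mu}j!\,\Z_p+(p^s\Z_p\cap j!\,\Z_p).
\]
\end{lemma}

\begin{proof}
Since $d/d\ell=(1+X)\,d/dX$, we can write $T^j\,dT/d\ell=\sum_{m\geq j}b_mX^m$ with $b_m\in\Z_p$. Let $\nabla g(x)=g(x+1)-g(x)$, and define a linear form on $\Z[x]$ by
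\[
\Lambda(g)=\sum_{m\geq j}b_m(\nabla^mg)(0).
\]
Its values lie in $j!\,\Z_p$, because $m!$ divides $(\nabla^mg)(0)$. Also $\Lambda(g)\in p^s\Z_p$ if $g(\Z)\subset p^s\Z$. Computing a residue in the variable $\ell$, with $X=\exp(\ell)-1$, gives
\[
c_{r,j}=\mathrm{Res}\big(r!\,\ell^{-r-1}T^j\,dT\big)=\sum_{m\geq j}b_m\,\frac{d^r}{d\ell^r}(\exp(\ell)-1)^m\Big|_{\ell=0}=\Lambda(x^r),
\]
and likewise $c_{s,j}=\Lambda(x^s)$. Now
\[
x^r-x^s=\sum_{a\geq1}\binom Na x^s(x^{p-1}-1)^a .
\]
For $a<s$ the binomial coefficient has valuation at least $t-v(a)\geq t-\mu$. For $a\geq s$ the summand is divisible by $(x^p-x)^s$, so it maps $\Z$ into $p^s\Z$. Applying $\Lambda$ proves the lemma.
\end{proof}

Let $f$ be the polar part in $T$ of $(r!/s!)\,\ell^{-r-1}$, and put $F_r=T^hf$. Since $\ell/T$ is a series in $u$,
\[
F_r=\sum_i\frac{c_{r,j_i}}{s!}\,u^{-i}\in\Q_p[u,u^{-1}],\qquad j_i:=s+i(p-1),
\]
where $i$ runs over the integers with $j_i\geq0$. We write
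\[
F=F_s,\qquad\eta=F_r-F,\qquad\xi=u/p^{\mu}.
\]

\begin{lemma}\label{bounds}
\begin{enumerate}
\item $F\in1+\xi\Z_p[\xi]$. If $s=2p-1$, the coefficient of $u$ in $F$ lies in $\Z_p$.
\item For $0<\sigma\leq\frac12$,
\[
v_\sigma(\eta)\geq\min\{\,t-\mu-(1-\sigma)e,\ \ s-e-\sigma(s-1),\ \ s-\sigma h\,\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w_i=v(j_i!/s!)$. A product of $p-1$ consecutive positive integers below $p^2$ has valuation at most $1$, so
\begin{equation}\label{neg}
w_i\geq\max\{i,-e\}\qquad(i\leq0).
\end{equation}
The polynomial $F$ has constant term $1$, and by Lemma \ref{kummer} its coefficient of $u^{-i}$, for $i\leq0$, has valuation at least $w_i\geq\mu i$. If $s=2p-1$ then $w_{-1}=0$. This proves (1).

Any $2(p-1)$ consecutive integers include a multiple of $p$. So for $a\geq0$ we have $w_{i+a}-w_i\geq\lfloor a/2\rfloor\geq\sigma(a-1)$, that is,
\begin{equation}\label{mono}
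w_i-\sigma i\geq w_{i_0}-\sigma(i_0+1)\qquad(i\geq i_0).
\end{equation}
By Lemma \ref{kummer}, the term in $u^{-i}$ of $\eta$ has $v_\sigma$ at least the smaller of
\[
t-\mu+w_i-\sigma i\qquad\text{and}\qquad\max\{s-e,\,w_i\}-\sigma i .
\]

For the first quantity we claim that $w_i-\sigma i\geq-(1-\sigma)e$. If $i\leq0$, then \eqref{neg} gives $w_i-\sigma i\geq(1-\sigma)w_i\geq-(1-\sigma)e$. If $i\geq1$ and $e\geq1$, then \eqref{mono} with $i_0=0$ gives the lower bound $-\sigma\geq-(1-\sigma)e$. If $i\geq1$ and $e=0$, then $w_1\geq1$, and \eqref{mono} with $i_0=1$ gives the lower bound $1-2\sigma\geq0$.

The second quantity is at least $s-e-\sigma(s-1)$ if $i<s$. If $i\geq s$ it is at least $s-\sigma h$, by \eqref{mono} with $i_0=s$, because $w_s=v((ps)!/s!)=s$.
\end{proof}

\section{Towards elimination of denominators}\label{towards}

\begin{prop}\label{triangular}
The module $\Drig(V^*_{k',a_p})$ has a basis fixed by $\Delta$ in which $\varphi$ has matrix
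\[
M=\mat{\alpha}{q^hF_r}{0}{\alpha^{-1}q^h}.
\]
\end{prop}

\begin{proof}
Put $\lambda=\alpha/\beta=\alpha^2/p^{r+1}\neq1$. By the definition of $f$, the series $H=\ell^{r+1}f-r!/s!$ lies in $T^{r+1}\R^+$. On each closed subdisc of the open unit disc the sequence $\varphi^i(T)/p^i$ is bounded, since $\varphi^i(X)/p^i\to\ell$. Hence $\lambda^i\varphi^i(H)$ is $\alpha^{2i}$ times a bounded sequence, and
\[
G=\frac{r!/s!}{1-\lambda}+\sum_{i\geq0}\lambda^i\varphi^i(H)
\]
converges in $\R^+$. This series is fixed by $\Delta$, and
\[
G-\lambda\varphi(G)=\ell^{r+1}f,\qquad G\equiv G(0)\bmod T^{r+1},\qquad G(0)\neq0 .
\]

Let $d_1,d_2\in D=D_{\mathrm{cris}}(V^*_{k',a_p})$ be eigenvectors of $\varphi$ for $\alpha,\beta$. As $\Fil^{r+1}D$ is not $\varphi$-stable, we may scale them so that it is spanned by $G(0)d_1+d_2$. Put $y=\ell^{-r-1}(Gd_1+d_2)$. Then $(d_1,y)$ is a basis of $\R[1/\ell]\otimes D$, and
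\begin{equation}\label{phiy}
\varphi(d_1)=\alpha d_1,\qquad\varphi(y)=\alpha^{-1}\ell^{-r-1}(\lambda\varphi(G)d_1+d_2)=\alpha^{-1}(y-fd_1).
\end{equation}

We claim that $(\iota_md_1,\iota_my)$ is an $E_m[[\ell]]$-basis of $\Fil^0(E_m((\ell))\otimes D)$ for all $m\geq0$. This lattice is spanned by $d_1$ and $\ell^{-r-1}(G(0)d_1+d_2)$, so for $m=0$ the claim follows from $G\equiv G(0)\bmod T^{r+1}$. For $m\geq1$ the element $\iota_m(T)$ is a unit of $E_m[[\ell]]$, so $\iota_m(f)\in E_m[[\ell]]$. Applying $\iota_m$ to \eqref{phiy} then shows that $(\iota_md_1,\iota_my)$ and $(\iota_{m-1}d_1,\iota_{m-1}y)$ span the same $E_m[[\ell]]$-module. The claim follows by induction.

By Theorem \ref{Berger}, $(d_1,y)$ is a basis of $\Drig(V^*_{k',a_p})$. So is $(d_1,-\alpha T^hy)$, which is fixed by $\Delta$ because $r+1\equiv h\bmod(p-1)$. By \eqref{phiy}, the matrix of $\varphi$ in this basis is $M$.
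\end{proof}

Let $z$ be the truncation of the power series $1/F$ to degree at most $e$ in $u$. By Lemma \ref{bounds}(1),
\begin{equation}\label{z}
F,\ z\in1+\xi\Z_p[\xi],\qquad Fz-1\in\xi^{e+1}\Z_p[\xi].
\end{equation}

\begin{prop}\label{change}
For every $n\geq0$, the module $\Drig(V^*_{k',a_p})$ has a basis fixed by $\Delta$ in which $\varphi$ has matrix $AP$, where
\[
A=\mat{1}{-\alpha zu^{-n}}{0}{1}\mat{1}{0}{-\alpha^{-1}\eta u^n}{1}\mat{\varphi(z)}{-\alpha^{-1}q^hu^{-n}}{-\alpha q^{-h}u^n\varphi(Fz-1)}{\varphi(F)}
\]
has determinant $1$, and
\[
P=\mat{0}{q^hu^{-n}}{-\varphi(u)^n}{0}.
\]
\end{prop}

\begin{proof}
Let
\[
U=\mat{F}{\alpha(Fz-1)}{\alpha^{-1}}{z}\in\mathrm{SL}_2(E[u]),\qquad P_0=\mat{0}{q^h}{-1}{0}.
\]
Using $F_r=F+\eta$, we compute
\begin{align*}
U^{-1}M&=\mat{\alpha z}{q^h(1+z\eta)}{-1}{-\alpha^{-1}q^h\eta}=\mat{1}{-\alpha z}{0}{1}\mat{1}{0}{-\alpha^{-1}\eta}{1}P_0,\\
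P_0\,\varphi(U)&=\mat{\varphi(z)}{-\alpha^{-1}q^h}{-\alpha q^{-h}\varphi(Fz-1)}{\varphi(F)}P_0 .
\end{align*}
So the change of basis $U$ gives the case $n=0$. The further change of basis $\mathrm{diag}(u^n,1)$ gives the general case.
\end{proof}

\section{Elimination of denominators}\label{elim}

\begin{prop}\label{integral}
For some $n\geq0$, the module $\Drig(V^*_{k',a_p})$ has a basis fixed by $\Delta$ in which $\varphi$ has a matrix $Q\in\GL_2(\Od)$ with
\[
\bar Q=\mat{0}{u^{h-n}}{-u^{pn}}{0}.
\]
\end{prop}

\begin{proof}
It suffices to choose $n$ and $\sigma$ so that the matrices $A$ and $P$ of Proposition \ref{change} satisfy the hypotheses of Lemma \ref{approx}, for then we can take $Q=BP$.

\smallskip\noindent\textbf{Choice of $n$.}
The integer $h-(p+1)e=(s-pe)+1-e$ lies in $[3-p,\,p]$. It exceeds $p-2$ exactly when $s\in\{p-2,\,p-1,\,2p-1\}$. Put $n=e+1$ for these three values of $s$, and $n=e$ otherwise. Then $|h-(p+1)n|\leq p-2$, so
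\[
v_\sigma(P)+v_\sigma(P^{-1})=-\sigma\,|h-(p+1)n|>-(p-1)\sigma
\]
for every $\sigma\in(0,1)$, as required. We also have
\begin{equation}\label{hn}
h-n>2\nu .
\end{equation}
This follows from \eqref{hyp}: if $n\leq1$ then $h-n\geq s$, and if $n\geq2$ then $h\geq np$, so $h-n\geq2(p-1)$.

\smallskip\noindent\textbf{Choice of $\sigma$.}
If $e\geq1$, put $\sigma=\frac12$. If $e=0$, take $\sigma$ slightly larger than $\nu/(h-n)$. Since $2\nu<s\leq h-n$ and $n<h-n$ in this case, we can arrange that
\begin{equation}\label{sigma}
\sigma\leq\tfrac12,\qquad n\sigma<\nu,\qquad\sigma(h-n)<s-\nu\qquad(e=0).
\end{equation}

It remains to prove $v_\sigma(A-1)>0$. We check this entry by entry in each of the three factors of $A$.

\smallskip\noindent(i) \emph{$v_\sigma(\alpha zu^{-n})>0$.}
If $e=0$, then $z=1$ and we use \eqref{sigma}. If $n=e\geq1$, then $v_\sigma(z)\geq-e/2$ by \eqref{z}, as $\deg z\leq e$, so the valuation is at least $\nu-e>0$. If $s=2p-1$, then $z\in\Z_p[u]$ by Lemma \ref{bounds}(1), so the valuation is at least $\nu-1>0$.

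\smallskip\noindent(ii) \emph{$v_\sigma(\alpha^{-1}\eta u^n)>0$.}
Lemma \ref{bounds}(2) and the inequality $n\geq e$ give
\[
v_\sigma(\eta u^n)\geq\begin{cases}\min\{t,\ s-\sigma(h-n)\}&\text{if }e=0,\\[2pt] \min\{t-1,\ \frac{h-n}2,\ \frac s2\}&\text{if }e\geq1.\end{cases}
\]
All these numbers exceed $\nu$, by \eqref{hyp}, \eqref{hn} and \eqref{sigma}.

\smallskip\noindent(iii) \emph{$v_\sigma(\alpha^{-1}q^hu^{-n})>0$.}
This valuation is $\sigma(h-n)-\nu$, which is positive by \eqref{hn} and the choice of $\sigma$.

\smallskip\noindent(iv) \emph{$v_\sigma(\varphi(z)-1)>0$ and $v_\sigma(\varphi(F)-1)>0$.}
This follows from \eqref{z}, because $v_\sigma(\varphi(\xi))=p\sigma-\mu>0$.

\smallskip\noindent(v) \emph{$v_\sigma(\alpha q^{-h}u^n\varphi(Fz-1))>0$.}
By \eqref{z} this valuation is at least
\[
\nu-\sigma(h-n)+(e+1)(p\sigma-\mu)=\nu-(e+1)\mu+\sigma\big((e+1)p-h+n\big).
\]
We always have $h\leq(e+1)p$, so for $e=0$ this is at least $\nu$. For $e\geq1$ we have $(e+1)p-h+n\geq2$, since either $n\geq2$, or $n=e=1$ and $h\leq2p-1$. The valuation is then at least $\nu-e>0$.
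\end{proof}

\section{Main Results}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the notation of \S\ref{notation} and apply Theorem \ref{lattice} to the basis of Proposition \ref{integral}. Since $\bar Q$ has entries in $\F_p((u))$, the reduction of a $G_L$-stable lattice in $V_{k',a_p}$ is $\F\otimes_{\F_p}S$, where $S$ is the set of solutions in $\mathbb C_p^\flat$ of
\[
x_1^p=-u^{pn}x_2,\qquad x_2^p=u^{h-n}x_1 .
\]
Setting $x=x_1/u^n$ identifies $S$, as a $G_L$-module, with
\[
\{x\in\mathbb C_p^\flat:x^{p^2}=-u^hx\}=\F_{p^2}\,x_0,\qquad\text{where }x_0^{p^2-1}=-u^h .
\]
The group $G_L$ acts semilinearly on this $\F_{p^2}$-line. Hence $\bar\F_p\otimes_{\F_p}S$ is induced from the character $g\mapsto g(x_0)/x_0$ of $G_{L\Q_{p^2}}$. As $x_0$ has valuation $ph/(p^2-1)$, this character restricts on inertia to $\omega_2^{ph}$, the conjugate of $\omega_2^h$. The determinant of $\bar V_{k',a_p}$ is $\omega^{r+1}=\omega^h$. Therefore $\bar V_{k',a_p}$ and $\ind(\omega_2^h)$ have the same characteristic polynomials on $G_L$.

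Both representations are semisimple in characteristic $p$, so they are trivial on wild inertia. Since $L/\Q_p$ is a totally ramified pro-$p$ extension, $G_L$ surjects onto the tame quotient of $G_{\Q_p}$. By the Brauer--Nesbitt theorem, $\bar V_{k',a_p}\cong\ind(\omega_2^h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GK}]
We have $k-2=cp+(b-c)$, and $b-c<p$ because $(b,c)\neq(p,0)$. Hence $e\leq c<\nu$. The hypotheses also give $\nu<\min\{\frac{k-2}2,\,p-1\}$ and $t\geq2\nu>\nu+e$. So Theorem \ref{main} applies, and $\bar V_{k',a_p}\cong\ind(\omega_2^{k-1})$ for all $k'\in k+p^t(p-1)\Z^{\geq0}$, including $k'=k$. Taking $t=\lceil2\nu\rceil+\epsilon$ gives the bound on $m(k,a_p)$.
\end{proof}

\end{document}
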